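\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fuk}{\mathcal{F}uk}

\numberwithin{equation}{section}

\title{Convexity of Floer ranks \\ and free groups of Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Keating's theorem that, in an exact symplectic manifold, the Dehn twists in two non-isomorphic Lagrangian spheres with Floer cohomology of rank at least two generate a free group. We show that the total Floer rank against the two spheres is convex along reduced words in the twists. This takes only linear algebra, Poincar\'e duality, and Seidel's long exact sequence for a single twist. It also gives a lower bound on Floer ranks which is linear in the length of the word.
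\end{abstract}

\tableofcontents

\section{Introduction}

A framed Lagrangian sphere $L$ in a symplectic manifold $M$ determines a symplectomorphism $\tau_L$, its Dehn twist. Which relations can hold between two of these? On a surface, Ishida \cite{Ishida} proved that there are none once the two curves have geometric intersection number at least two. Keating found the counterpart in higher dimensions. It is phrased in terms of
\[
hf(X,Y)=\dim HF(X,Y),
\]
the rank of ungraded Floer cohomology with $\Z_2$ coefficients.

\begin{thm}[{Keating \cite[Theorems 1.1 and 1.2]{Keating}}]\label{th:free}
Let $L$ and $L'$ be Lagrangian spheres in an exact symplectic manifold $M^{2n}$ with contact type boundary, where $n\geq 2$. Assume either that $hf(L,L')>2$, or that $hf(L,L')=2$ and the two spheres are not quasi-isomorphic in the Fukaya category $\Fuk(M)$. Then $\tau_L$ and $\tau_{L'}$ freely generate a free group of rank two, both in $\pi_0(Symp(M))$ and as automorphisms of the cohomology category $H(\Fuk(M))$.
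\end{thm}

Our purpose is to give a simpler proof of this. Set $m=hf(L,L')$ and, for any Lagrangian sphere $X$,
\begin{equation}
F(X)=hf(X,L)+hf(X,L').
\end{equation}
Theorem \ref{th:free} will be read off from the following estimate.

\begin{thm}\label{th:growth}
With the hypotheses of Theorem \ref{th:free}, let $w=g_\ell\cdots g_1$ be a reduced word of length $\ell\geq1$ in the letters $\tau_L^{\pm1}$, $\tau_{L'}^{\pm1}$. Put $X_0=L'$ if $g_1=\tau_L^{\pm1}$, and $X_0=L$ otherwise. Then
\[
F(wX_0)\;\geq\;F(X_0)+\ell\,(m^2-2).
\]
\end{thm}

Earlier proofs first estimate the effect of an arbitrary power of one twist, and then run a ping-pong argument. Keating's basic estimate is
\begin{equation}\label{eq:Keating}
hf(\tau_L^kX,Y)+hf(X,Y)\;\geq\;hf(X,L)\cdot hf(L,Y),\qquad k\neq0.
\end{equation}
She obtains it by writing $\tau_L^kX$ as a twisted complex, using formality of $CF(L,L)$, classifying $A_\infty$ modules over that algebra, and estimating the cohomology of truncated bar complexes. A sharper inequality is then needed for $m=2$. For spherical twists in graded categories, versions of \eqref{eq:Keating} were proved by Barbacovi and Kikuta \cite{BK} and, for K3 categories, by Savelyeva \cite[Section 6]{Savelyeva}.

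The closest work to ours is that of Volkov \cite[Section 3]{Volkov}, who proves freeness for twists along spherical sequences in graded triangulated categories, using Serre duality in place of a classification of modules. He considers the exact triangles relating successive powers of a twist. By two diagram chases and an induction on the exponent, he shows that the ranks of certain maps induced by these triangles are monotone. He then concludes by ping-pong.

The proof below needs neither an estimate for powers nor ping-pong. It uses no chain-level or triangulated structure, and it treats $m=2$ and $m>2$ together. The main new point is that the single function $F$ is convex at every step of a reduced word, whether the generator is repeated or changed. One therefore only ever applies one twist at a time.

\begin{rmk}
Several ideas are borrowed. Lemma \ref{th:nonunit}, and its use together with duality to make products vanish, are in essence in \cite[Section 4.4]{Keating}. The particular vanishing \eqref{eq:van1} is also what drives \cite[Lemma 3.3]{Volkov}, and the monotonicity proved there corresponds, through the exact sequence, to our Lemma \ref{th:ranks}. We obtain that lemma directly from a subspace and its annihilator, with no reference to twists. The rank count in Lemma \ref{th:onetwist} is standard; see \cite{GWX} for a recent use. On surfaces, convexity of intersection numbers along the powers of one twist is due to Luo \cite[Theorem 2]{Luo}. No result from these papers is assumed.
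\end{rmk}

\section{Outline}

Section \ref{sec:prelim} states the standard properties of Floer cohomology that we take as given. By one of them, Seidel's exact sequence, the ranks $hf(\tau_L^{-1}X,Y)$ and $hf(\tau_LX,Y)$ are controlled by the two products
\[
HF(L,Y)\otimes HF(X,L)\to HF(X,Y),\qquad HF(L,X)\otimes HF(Y,L)\to HF(Y,X).
\]
In section \ref{sec:bounds} we show that these cannot both have large rank. This leads to the inequality
\[
F(gX)+F(g'X)\;\geq\;2F(X)
\]
for any two different letters $g$, $g'$, provided $X$ is isomorphic to neither $L$ nor $L'$ (Proposition \ref{th:convex}). Along a reduced word, then, the increments of $F$ never decrease. In section \ref{sec:conclusion} we check that the first one is at least $m^2-2$, and both theorems follow.

\section{Floer cohomology of Lagrangian spheres: preliminaries}\label{sec:prelim}

Let $M^{2n}$ be as in Theorem \ref{th:free}. By a \emph{sphere} we mean a Lagrangian sphere in the interior of $M$; it is exact because $n\geq2$. Framings for Dehn twists may be chosen arbitrarily.

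\subsection{Standard properties}

Spheres are objects of $H(\Fuk(M))$, a unital $\Z_2$-linear category whose morphism spaces are the finite-dimensional groups $HF(X,Y)$ \cite[Section 8]{Seidel08}. We write its associative product as
\[
HF(Y,Z)\otimes HF(X,Y)\to HF(X,Z),\qquad b\otimes a\mapsto ba.
\]
Isomorphism in this category, written $X\cong Y$, is by definition quasi-isomorphism in $\Fuk(M)$.

\paragraph{Invariance.}
Spheres joined by an exact Lagrangian isotopy are isomorphic. A product $\phi$ of Dehn twists and their inverses acts on $H(\Fuk(M))$ by an equivalence, so $hf(\phi X,\phi Y)=hf(X,Y)$. Recall also that $\tau_L(L)=L$. See \cite{Seidel03,Seidel08}.

\paragraph{Ring structure.}
For a sphere $X$ there are ring isomorphisms \cite{Albers,KMS}
\begin{equation}\label{eq:ring}
HF(X,X)\cong H^*(X;\Z_2)\cong\Z_2[\e]/(\e^2).
\end{equation}

\paragraph{Duality.}
For each sphere $X$ there is a linear map $\int_X:HF(X,X)\to\Z_2$ such that, for every sphere $Y$, the pairing
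\begin{equation}\label{eq:duality}
HF(Y,X)\otimes HF(X,Y)\to\Z_2,\qquad v\otimes u\mapsto \textstyle\int_X vu
\end{equation}
is perfect \cite[Section 8c]{Seidel08}. In particular $hf(X,Y)=hf(Y,X)$, which we use freely. (This is Poincar\'e duality in Floer theory. The pairing is the invariant of a disc with two inputs. Gluing a disc with two outputs to either input gives a strip, whose invariant is the identity.)

\paragraph{The exact sequence.}
We use Seidel's theorem in its original, cohomological form.

\begin{thm}[Seidel \cite{Seidel03}]\label{th:Seidel}
For spheres $L$, $X$, $Y$ there is a three-periodic long exact sequence
\[
\cdots\to HF(L,Y)\otimes HF(X,L)\xrightarrow{\ \mu\ }HF(X,Y)\to HF(\tau_L^{-1}X,Y)\to\cdots
\]
in which $\mu$ is the product.
\end{thm}

This is \cite[Theorem 1]{Seidel03} with $L_0=\tau_L^{-1}X$ and $L_1=Y$. The map $\mu$ is identified in remark (iv) of the introduction there. We need to know nothing about the other two maps.

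\subsection{Products between non-isomorphic spheres}

\begin{lem}\label{th:nonunit}
Let $X\not\cong Y$ be spheres. For all $u\in HF(X,Y)$ and $v\in HF(Y,X)$, the product $vu$ is a multiple of $\e\in HF(X,X)$.
\end{lem}

\begin{proof}
If not, $vu$ is invertible by \eqref{eq:ring}. Replacing $v$ with $(vu)^{-1}v$, we may assume that $vu=1_X$. Then $uv$ is an idempotent in $HF(Y,Y)$, and it is non-zero since $v(uv)u=1_X$. The only non-zero idempotent of $\Z_2[\e]/(\e^2)$ is the unit. So $uv=1_Y$ and $X\cong Y$, a contradiction.
\end{proof}

\section{Lower bounds on $hf(\tau_L^{\pm1}X,Y)$}\label{sec:bounds}

\subsection{Ranks of products}

For any spheres $L$, $X$ and $Y$, let $r_L(X,Y)$ denote the rank of the product
\[
HF(L,Y)\otimes HF(X,L)\to HF(X,Y).
\]
Unlike $hf(X,Y)$, it need not be symmetric in $X$ and $Y$.

\begin{lem}\label{th:onetwist}
We have
\begin{align*}
hf(\tau_L^{-1}X,Y)&=hf(X,Y)+hf(X,L)\cdot hf(L,Y)-2r_L(X,Y),\\
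hf(\tau_LX,Y)&=hf(X,Y)+hf(X,L)\cdot hf(L,Y)-2r_L(Y,X).
\end{align*}
\end{lem}

\begin{proof}
Theorem \ref{th:Seidel} gives $hf(\tau_L^{-1}X,Y)=\dim\ker\mu+\dim\operatorname{coker}\mu$, which is the first formula. The second follows from it, as $hf(\tau_LX,Y)=hf(X,\tau_L^{-1}Y)=hf(\tau_L^{-1}Y,X)$.
\end{proof}

\begin{lem}\label{th:ranks}
If $X\not\cong L$ and $X\not\cong Y$, then
\[
r_L(X,Y)+r_L(Y,X)\;\leq\;hf(X,L)\cdot hf(L,Y).
\]
\end{lem}

\begin{proof}
Let $U\subset HF(L,Y)$ be the span of the products $ub$, for $b\in HF(L,X)$ and $u\in HF(X,Y)$. Let $U^\perp\subset HF(Y,L)$ be its annihilator under the pairing given by $\int_Y$, so that $\operatorname{codim}U^\perp=\dim U$.

Take $u$ and $b$ as above, and $a\in HF(X,L)$. For every $v\in HF(Y,X)$, both $vu$ and $ba$ are multiples of $\e$ by Lemma \ref{th:nonunit}, so $v(uba)=(vu)(ba)=0$. By duality, $uba=0$. Thus
\begin{equation}\label{eq:van1}
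U\cdot HF(X,L)=0.
\end{equation}
Now take $b\in HF(L,X)$ and $c\in U^\perp$. For every $u\in HF(X,Y)$ we have $\int_Yu(bc)=\int_Y(ub)c=0$. By duality, $bc=0$. Thus
\begin{equation}\label{eq:van2}
HF(L,X)\cdot U^\perp=0.
\end{equation}
From \eqref{eq:van1} and \eqref{eq:van2} respectively,
\[
r_L(X,Y)\leq hf(X,L)\cdot\operatorname{codim}U,\qquad r_L(Y,X)\leq hf(X,L)\cdot\dim U.
\]
Adding these proves the lemma.
\end{proof}

\subsection{Convexity}

From now on $L$ and $L'$ satisfy the hypotheses of Theorem \ref{th:free}. So $m\geq2$ and $L\not\cong L'$; for $m>2$ the latter holds because $hf(L,L)=2$. Since $\tau_L$ preserves $L$, we have $hf(\tau_L^{\pm1}X,L)=hf(X,L)$ for every sphere $X$. Lemma \ref{th:onetwist} with $Y=L'$ therefore gives
\begin{equation}\label{eq:increments}
\begin{aligned}
F(\tau_L^{-1}X)-F(X)&=m\cdot hf(X,L)-2r_L(X,L'),\\
F(\tau_LX)-F(X)&=m\cdot hf(X,L)-2r_L(L',X).
\end{aligned}
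\end{equation}
The same formulae hold with $L$ and $L'$ exchanged.

\begin{prop}\label{th:convex}
Let $X$ be a sphere isomorphic to neither $L$ nor $L'$, and let $g$, $g'$ be two different letters among $\tau_L$, $\tau_L^{-1}$, $\tau_{L'}$, $\tau_{L'}^{-1}$. Then
\[
F(gX)+F(g'X)\;\geq\;2F(X).
\]
\end{prop}

\begin{proof}
Suppose that the letters involve the same sphere, say $L$. By \eqref{eq:increments},
\[
F(gX)+F(g'X)-2F(X)=2\big(m\cdot hf(X,L)-r_L(X,L')-r_L(L',X)\big),
\]
which is non-negative by Lemma \ref{th:ranks}.

Otherwise, say $g$ involves $L$ and $g'$ involves $L'$. In \eqref{eq:increments}, bound the rank of each product by the dimension of its target. Whatever the signs of the exponents, this gives
\begin{align*}
F(gX)-F(X)&\geq m\cdot hf(X,L)-2\,hf(X,L'),\\
F(g'X)-F(X)&\geq m\cdot hf(X,L')-2\,hf(X,L).
\end{align*}
The right-hand sides add up to $(m-2)F(X)\geq0$.
\end{proof}

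\section{Conclusion of argument}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{th:growth}]
By symmetry, assume that $g_1=\tau_L^{\pm1}$ and $X_0=L'$. For $1\leq j\leq\ell$, put
\[
X_j=g_jX_{j-1},\qquad d_j=F(X_j)-F(X_{j-1}).
\]
We show by induction that $d_j\geq m^2-2$ for all $j$; summing over $j$ then gives the theorem.

Lemma \ref{th:nonunit} gives $r_L(L',L')\leq1$, so $d_1\geq m^2-2$ by \eqref{eq:increments}. Suppose that $j<\ell$ and that $d_1,\ldots,d_j\geq m^2-2$. As $m^2-2>0$, we have
\[
F(X_j)>F(X_0)=m+2=F(L)=F(L'),
\]
so $X_j$ is isomorphic to neither $L$ nor $L'$. The letters $g_j^{-1}$ and $g_{j+1}$ are different, because $w$ is reduced, and they carry $X_j$ to $X_{j-1}$ and $X_{j+1}$. Proposition \ref{th:convex} now says that $d_{j+1}\geq d_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:free}]
Let $w$ be a non-empty reduced word. Theorem \ref{th:growth} provides a sphere $X_0$ with $F(wX_0)>F(X_0)$, and hence $wX_0\not\cong X_0$. So the functor induced by $w$ on $H(\Fuk(M))$ is not isomorphic to the identity.

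If $\phi_t$ were a symplectic isotopy from the identity to $w$, then $\phi_t(X_0)$ would be a Lagrangian isotopy from $X_0$ to $wX_0$. It would be exact, since $H^1(S^n;\mathbb{R})=0$, and we would have $wX_0\cong X_0$. Thus $w$ is also non-trivial in $\pi_0(Symp(M))$.
\end{proof}

\end{document}
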